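# A short proof of Tener's geometric realization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tener proved that the free fermion assigns bounded operators to degenerate pairs of pants, and that these operators generate a conformal net for every unitary subalgebra of free fermions. We give a short proof of both results. Adding one fermion to the inserted state multiplies the operator norm by a factor that is exponentially small in that fermion's energy. Boundedness follows by summing over the Fock basis.

## 1. Introduction

The main results of [T19], Theorems A and B below, connect Segal's functorial conformal field theory (CFT), vertex operator algebras and conformal nets. The main difficulty is to show that
$$T(a\otimes b)=Y(s^{L_0}a,w)\,e^{-tL(\rho)}b$$
is bounded when an incoming boundary of the associated surface touches the outgoing one.

**Known proofs.** Tener approximates the surface by nondegenerate ones. Using the gluing and unitarity theorems for the Segal CFT [T17], he identifies $T^*$ with an "implementing operator". He then proves a criterion for the boundedness of such operators, in terms of decompositions "contraction plus trace class". He applies it in both directions, starting from the Fewster–Hollands energy inequality [FH]. Direct one-particle estimates were studied in [PT], but they fall short of the trace class condition.

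A second route is due to Henriques and Tener [HT1, HT2, HT3]. They construct bounded genus zero operators for every local conformal net, and show that having bounded localized vertex operators is equivalent to strong locality. With [CKLW, CGH], this gives Theorem B for even subalgebras. Their results are far more general. They rest on conformal welding of thin annuli, on integrating the Virasoro algebra to the semigroup of annuli, and on constructing a vertex algebra from a net.

**What is new.** The theorems are Tener's. The proof and the explicit bound (4) are new. Write $T_a=T(a\otimes\,\cdot\,)$. The normal ordering formula gives
$$T_{\psi_{-r}a}=\psi(u_r)\,T_a\mp T_a\,\psi(W_\phi u_r),$$
where $u_r$ and $W_\phi u_r$ are explicit functions, exponentially small in $r$. Smeared fermions are bounded, so $\sum_a\|T_a\|^2<\infty$ over the Fock basis. This replaces the approximation, the gluing and unitarity theorems, and the whole theory of implementing operators. We also prove the energy inequality needed to start the induction.

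For Theorem B we keep Tener's plan of Haag duality followed by a tensor factorization. One argument replaces his separate treatments of tensor products and subnets. A Poisson integral replaces Mergelyan's theorem, and a power series gives cyclicity of the vacuum.

No lemma of [T19] is used. The background results we use are listed in §2.4.

## 2. Setting and statements

Let $\mathbb D$ be the closed unit disc and $\mathbb D^\circ$ its interior. The circle $S^1$ carries the measure $d\theta/2\pi$. We write $\hat f_n$ for Fourier coefficients and $f'=df/dz$. Inner products are linear in the first variable.

### 2.1 Fermions

Let $F$ be the unitary vertex operator superalgebra of $d$ real fermions. Write $\mathcal H$ for its completion, $\Omega$ for the vacuum, $\Gamma$ for the grading operator and $|a|$ for parity. The generating fields are $\psi^j(z)=\sum_{r\in\mathbb Z+1/2}\psi^j_rz^{-r-1/2}$, with
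$$\{\psi^i_r,\psi^j_p\}=\delta_{ij}\delta_{r+p,0},\qquad(\psi^j_r)^*=\psi^j_{-r},\qquad[L_n,\psi^j_r]=-(r+\tfrac n2)\psi^j_{n+r}.\tag{1}$$
The ordered products of distinct $\psi^j_{-r}$, $r>0$, applied to $\Omega$ form the orthonormal *Fock basis*. The vectors killed by all $\psi^j_r$, $r>0$, are the multiples of $\Omega$. From now on $\psi$ denotes any one of the $\psi^j$.

For $f\in L^2(S^1)$ put $\psi(f)=\sum\hat f_n\psi_{n+1/2}$. Then $\psi(f)^*=\psi(\overline{zf})$ and $\{\psi(f),\psi(f)^*\}=\|f\|_2^2$, so
$$\|\psi(f)\|\le\|f\|_2 .$$
Put $L(h)=\sum\hat h_nL_n$. For Laurent polynomials $h$ and $f$, (1) gives
$$[L(h),\psi(f)]=-\psi(D_hf),\qquad D_hf=zhf'+\tfrac12(zh)'f.\tag{2}$$

Tener's $N$ complex fermions are the case $d=2N$. For $d=2$, his operators $a(f)$ and $a(\overline{zf})^*$ are $(\psi^1(f)\pm i\psi^2(f))/\sqrt2$.

### 2.2 Pairs of pants

Let $\sigma$ be univalent on $\mathbb D^\circ$, with $\sigma(0)=0$ and image starlike about $0$. Put
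$$\phi_\tau=\sigma^{-1}(e^{-\tau}\sigma),\qquad\rho=\sigma/(z\sigma').$$
Then $\phi_\tau$ is the flow of $-z\rho\,\partial_z$. The Schwarz lemma gives $|\phi_\tau(z)|\le|z|$, so $\operatorname{Re}\rho\ge0$.

Fix $t>0$. We assume that $\rho$ extends smoothly to $\mathbb D$ and that $\phi=\phi_t$ extends to a smooth embedding of $\mathbb D$. Both hold in [T19], where the image of $\sigma$ is a smooth Jordan domain. Let $\lambda(z)=w+sz$, with $s>0$ and $\lambda(\mathbb D)\subset\mathbb D^\circ\setminus\phi(\mathbb D)$. We call $(\sigma,t,w,s)$ a *datum*. For $R\ge1$ put
$$\Sigma_R=R\mathbb D\setminus\big(\lambda(\mathbb D^\circ)\cup\phi(\mathbb D^\circ)\big).$$
The surface $\Sigma_1$ is degenerate where $\phi(S^1)$ meets $S^1$.

For a map $\gamma$ with a chosen square root of $\gamma'$, let $W_\gamma f=(\gamma')^{1/2}\,f\circ\gamma$. Thus $W_{\gamma\circ\beta}=W_\beta W_\gamma$. For $\phi_\tau$, $\lambda$ and $z\mapsto Rz$ we use the root that is positive at $0$, and we write $W_R$ in the last case.

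Let $\mathcal E_R$ be the span of the homogeneous bounded operators $Z:\mathcal H\otimes\mathcal H\to\mathcal H$ such that
$$\psi(W_Rf)\,Z=(-1)^{|Z|}\,Z\big(\psi(W_\lambda f)\otimes1+\Gamma\otimes\psi(W_\phi f)\big)\tag{3}$$
for all $f$ holomorphic near $\Sigma_R$. By continuity, (3) extends to the $L^2$-closure of the triples $(W_Rf,W_\lambda f,W_\phi f)$, which is the *Hardy space* of $\Sigma_R$. For $d=2$ these are the commutation relations of [T19, Definition 3.4].

**Theorem A.** *The operators $E=e^{-tL(\rho)}$ on $F$ and $T(a\otimes b)=Y(s^{L_0}a,w)Eb$ on $F\otimes F$ extend to bounded operators with values in $\mathcal H$. Let $M=\|\partial_\theta^2\operatorname{Re}\rho\|_\infty$, let $2\pi\ell$ be the length of $\phi(S^1)$, and let $\delta=\operatorname{dist}(w,S^1\cup\phi(S^1))>s$. Then*
$$\|T\|\le\exp\Big(\frac{d\,tM}8+\frac{d\,(1+\ell)\,s}{\delta^2-s^2}\Big).\tag{4}$$
*For every $R\ge1$ we have $\mathcal E_R=\mathbb C\,R^{-L_0}T$, and $R^{-L_0}T\to T$ strongly as $R\downarrow1$. For $R>1$ and $d=2$, this is the line assigned to $\Sigma_R$ by the free fermion Segal CFT. Likewise, $E$ spans the space defined by the corresponding relations for the annulus $\mathbb D\setminus\phi(\mathbb D^\circ)$.*

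### 2.3 Nets

An *interval* $I$ is a nonempty, nondense open arc of $S^1$, and $I'$ is the interior of its complement. Let $G$ be the group of orientation preserving diffeomorphisms $\gamma$ of $S^1$ equipped with a smooth square root of $\gamma'$. Equalities between such maps always include the square roots. Let $G(I)$ consist of the elements equal to the identity on $I'$, and let $G_c(I)\subset G(I)$ consist of those compactly supported in $I$.

A *Fermi conformal net* is a family of graded von Neumann algebras $\mathcal A(I)$, increasing in $I$, together with a strongly continuous positive energy projective unitary representation $U$ of $G$ that is a true representation on the Möbius subgroup. The axioms are:

1. $U(\gamma)\mathcal A(I)U(\gamma)^*=\mathcal A(\gamma I)$.
2. $\mathcal A(I)$ supercommutes with $\mathcal A(I')$ and commutes with $U(G(I'))$.
3. The Möbius invariant vectors are the multiples of an even vector $\Omega$, which is cyclic for the algebras jointly.

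A *unitary subalgebra* $V\subset F$ is an $L_0$-graded vertex subalgebra that is invariant under the adjoints of its own modes. It has its own conformal vector, by (S4) below, and this may differ from that of $F$. We write $\mathcal H_V$, $L^V_n$, $U^V$ and $T^V$ for the objects built from $V$.

**Theorem B.** *Let $V\subset F$ be a unitary subalgebra. Then $T^V:\mathcal H_V\otimes\mathcal H_V\to\mathcal H_V$ is bounded for every datum.*

*Let $\mathcal X$ be any nonempty set of data for which $\phi(S^1)\cap S^1$ contains an arc. Let $\mathcal A_V(I)$ be the von Neumann algebra generated by the operators*
$$U^V(\alpha)^*\,T^V_a\,U^V(\beta),\qquad a\in V,\quad\alpha,\beta\in G,\quad\alpha=\phi\circ\beta\ \text{ on }I',\tag{5}$$
*for data in $\mathcal X$. Then $(\mathcal A_V,U^V)$ is a Fermi conformal net. It does not depend on $\mathcal X$, and $\mathcal A_F$ is the free fermion net.*

A single datum gives Theorem B of the introduction of [T19], with the localization convention of its Definition 4.1. The set of all such data gives its Theorem 4.13. That theorem allows $a\in\mathcal H_V$ and any parametrization of $\lambda(S^1)$, which only adds norm limits of the operators (5).

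### 2.4 Background results

Besides elementary complex and functional analysis, we use five standard facts. None concerns annuli or pairs of pants.

**(S1) Commutator and normal ordering formulas** [K]. Split $\psi(w)=\psi_+(w)+\psi_-(w)$ into the terms with $r<0$ and $r>0$ respectively. For $m\in\mathbb Z$ and $k\ge0$,
$$[\psi_{m+1/2},Y(a,w)]_\pm=\sum_{n\ge0}\binom mn w^{m-n}\,Y(\psi_{n+1/2}a,w),$$
$$k!\,Y(\psi_{-k-1/2}a,w)=\partial^k\psi_+(w)\,Y(a,w)+(-1)^{|a|}\,Y(a,w)\,\partial^k\psi_-(w).$$

**(S2) Integration** [GW, TL]; see [CKLW, §3.2]. Consider a unitary positive energy Virasoro module with weights in $\frac12\mathbb Z$. For smooth $h$, the series $L(h)$ converges on the module. For real $h$ it is essentially self-adjoint there. There is a strongly continuous projective representation $U$ of $G$ sending the flow of $h\partial_\theta$ to $e^{i\tau L(h)}$. It lifts to a true representation on the Möbius subgroup.

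**(S3) Simplicity** [Th]. The groups $\mathrm{Diff}_+(S^1)$ and $\mathrm{Diff}_c(\mathbb R)$ are simple. Hence $G_c(I)$ has no nontrivial characters. Also, flows generate $G$, since they generate a normal subgroup containing all rotations, including the deck transformation.

**(S4) Subalgebras** [CGH, Propositions 3.35 and 3.36]. The orthogonal projection of the conformal vector of $F$ onto $V$ is a conformal vector for $V$. Its modes $L_n^V$ and the operators $L^C_n=L_n-L^V_n$ are unitary Virasoro representations on $F$. The $L_n^C$ commute with all modes of elements of $V$.

**(S5) Haag duality** [CKL, Theorem 5 and Corollary 6]. In a Fermi conformal net, an operator that supercommutes with $\mathcal A(I')$ belongs to $\mathcal A(I)$. This applies in particular to the free fermion net [W, CGH] and to the net of a unitary vacuum Virasoro module [BS]:
$$\mathcal M(I)=\{\psi^j(g):g\in C_c^\infty(I)\}'',\qquad\mathrm{Vir}(I)=\{e^{iL(h)}:h\in C_c^\infty(I,\mathbb R)\}''.$$

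## 3. The annulus

We first prove an energy inequality by writing the energy density as a sum of squares minus a constant. This method comes from the free field inequalities of [FV, FM].

**Lemma 1.** *If $h\ge0$ is smooth on $S^1$ and $b\in F$, then $\langle L(h)b,b\rangle\ge-\frac d8\|\partial_\theta^2h\|_\infty\|b\|^2$.*

*Proof.* Let $g$ be a real trigonometric polynomial. Put
$$\chi^j_r=\sum_k\hat g_k\psi^j_{r+k},\qquad Q=\sum_j\sum_{r>0}r\,\chi^j_{-r}\chi^j_r .$$
The sum $Q$ is finite on each vector of $F$, and $Q\ge0$ because $\chi_{-r}=\chi_r^*$. Since $\{\chi_{-r},\psi_p\}=\hat g_{r-p}$,
$$[Q,\psi_p]=-\sum_{r\in\mathbb Z+1/2}r\,\hat g_{r-p}\chi_r=-\sum_{k,l}(p+l)\,\hat g_k\hat g_l\,\psi_{p+k+l}=[L(g^2),\psi_p].$$
In the last step we replaced $l$ by $(k+l)/2$, by symmetry, and used (1).

So $Q-L(g^2)$ commutes with all fermion modes. It therefore sends $\Omega$ to a multiple of $\Omega$, and is a scalar. The scalar is
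$$\langle Q\Omega,\Omega\rangle=d\sum_{r>0}r\sum_{k>r}|\hat g_k|^2=\frac d2\sum_{k>0}k^2|\hat g_k|^2=\frac d4\|\partial_\theta g\|_2^2 .$$
Thus $\langle L(g^2)b,b\rangle\ge-\frac d4\|\partial_\theta g\|_2^2\|b\|^2$. The left side involves only finitely many Fourier coefficients of $g^2$. Truncating Fourier series therefore extends the inequality to all smooth real $g$.

Let $m=\|\partial^2_\theta h\|_\infty$. Taylor's formula gives $0\le h+x\,\partial_\theta h+mx^2/2$ for all real $x$, so $(\partial_\theta h)^2\le2mh$. Hence $g=\sqrt{h+\varepsilon}$ satisfies $(\partial_\theta g)^2\le m/2$. Apply the inequality to this $g$ and let $\varepsilon\downarrow0$. ∎

For a germ $f$ meromorphic at $0$, define $\psi[f]$ like $\psi(f)$, but using the Laurent coefficients at $0$. This sum is finite on each vector of $F$. If $f$ is holomorphic on $\mathbb D^\circ\setminus\{0\}$ and continuous up to $S^1$, then $\psi[f]=\psi(f)$.

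The next lemma follows the approach of [T19] and [W, §8].

**Lemma 2.** *$E$ is an even bijection of $F$ fixing $\Omega$, and $\|E\|\le e^{d\,tM/8}$. For every germ $f$ meromorphic at $0$, we have $\psi[f]E=E\,\psi[W_\phi f]$.*

*Proof.* The operator $L(\rho)=\sum_{n\ge0}\hat\rho_nL_n$ is even and kills $\Omega$. It preserves the finite-dimensional spaces of vectors of bounded weight. So $E_\tau=e^{-\tau L(\rho)}$ is a one-parameter group on $F$. By Lemma 1,
$$\partial_\tau\|E_\tau b\|^2=-2\langle L(\operatorname{Re}\rho)E_\tau b,E_\tau b\rangle\le\tfrac{dM}4\|E_\tau b\|^2,$$
which gives the norm bound.

The germs $f_\tau=W_{\phi_\tau}f$ have a fixed pole order and satisfy $\partial_\tau f_\tau=-D_\rho f_\tau$. For $b\in F$, the vector $E_\tau\psi[f_\tau]E_{t-\tau}b$ stays in a finite-dimensional space and involves only finitely many Laurent coefficients. Its derivative in $\tau$ vanishes by (2). Compare $\tau=0$ with $\tau=t$. ∎

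## 4. Proof of Theorem A

**Step 1: an algebraic identity.** Let $\widehat F\supset\mathcal H$ be the direct product of the weight spaces of $F$. A priori, $Y(a,w)$ and $T_a$ are maps $F\to\widehat F$.

Let $f$ be a rational function with poles only in $\{0,w,\infty\}$. Its Fourier series on $S^1$ is its Laurent series at $\infty$. So $\psi(f)$ extends to $\widehat F$, each weight component being given by a finite sum. We claim that
$$\psi(f)\,Y(a,w)-(-1)^{|a|}\,Y(a,w)\,\psi[f]=Y\big(\psi[f(w+\cdot)]a,\,w\big).$$
For $f=z^m$ this is the first formula of (S1). For $f=(z-w)^{-k-1}$ it is the second, because
$$\psi_+(w)=\psi\big(\tfrac1{z-w}\big),\qquad\psi_-(w)=-\psi\big[\tfrac1{z-w}\big].$$
Partial fractions give the general case.

Now replace $a$ by $s^{L_0}a$ and multiply by $E$ on the right. Use Lemma 2 and the relation $\psi[f(w+\cdot)]s^{L_0}=s^{L_0}\psi[W_\lambda f]$. Neither $W_\lambda f$ nor $W_\phi f$ has a pole in $\mathbb D\setminus\{0\}$, so we obtain
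$$\boxed{\ \psi(f)\,T_a-(-1)^{|a|}\,T_a\,\psi(W_\phi f)=T_{\psi(W_\lambda f)a}\ }\tag{6}$$

**Step 2: boundedness.** For $r=\frac12,\frac32,\dots$ let $u_r(z)=s^r(z-w)^{-r-1/2}$. Then $\psi(W_\lambda u_r)=\psi_{-r}$. Since $|z-w|\ge\delta$ on $S^1\cup\phi(S^1)$,
$$\|u_r\|_2+\|W_\phi u_r\|_2\le c_r:=(1+\sqrt\ell\,)\,\delta^{-1/2}(s/\delta)^r .$$
Take $f=u_r$ in (6). If $T_a$ is a bounded map into $\mathcal H$, then so is $T_{\psi_{-r}a}$, and
$$\|T_{\psi_{-r}a}\|\le c_r\|T_a\| .$$
Start from $T_\Omega=E$ and sum over the Fock basis. This gives
$$\sum_a\|T_a\|^2\le\|E\|^2\prod_r(1+c_r^2)^d\le\|E\|^2\exp\frac{2d(1+\ell)s}{\delta^2-s^2}.$$
By Cauchy–Schwarz, $\|T\|^2\le\sum_a\|T_a\|^2$. With Lemma 2 this proves (4). Since $R^{-L_0}\to1$ strongly, also $R^{-L_0}T\to T$ strongly.

**Step 3: the commutation relations.** The operator $T$ is even, and $\psi(W_Rf)R^{-L_0}=R^{-L_0}\psi(f)$ for the rational functions of Step 1. So (6) says that $R^{-L_0}T$ satisfies (3) for these functions.

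The three components of the complement of $\Sigma_R$ contain $0$, $w$ and $\infty$. By Runge's theorem, every function holomorphic near $\Sigma_R$ is a uniform limit on $\Sigma_R$ of such rational functions. Hence $R^{-L_0}T\in\mathcal E_R$.

**Step 4: uniqueness.** Let $Z\in\mathcal E_R$ be homogeneous. Taking $f=z^n$, $n\ge0$, in (3) shows that all $\psi_r$ with $r>0$ kill $Z(\Omega\otimes\Omega)$. So $Z(\Omega\otimes\Omega)=c\,\Omega$, with $c=0$ if $Z$ is odd.

The kernel of $Z-cR^{-L_0}T$ therefore contains $\Omega\otimes\Omega$. By (3), it is invariant under
$$\psi(W_\lambda f)\otimes1+\Gamma\otimes\psi(W_\phi f).$$
For $f=u_r$ and $f=z^{-r-1/2}$, this operator equals $\psi_{-r}\otimes1$ and $e^{tr}\,\Gamma\otimes\psi_{-r}$ respectively, up to terms that raise the total weight by less than $r$. By induction on the total weight, the kernel contains $F\otimes F$. Thus $\mathcal E_R=\mathbb C\,R^{-L_0}T$. Omitting the first tensor factor in Steps 3 and 4 gives the statement about the annulus.

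Finally, let $R>1$ and $d=2$. The line assigned by the Segal CFT [T17] is defined by commutation relations with $a(f)$ for $f$ in the Hardy space, and with $a(g)^*$ for $g$ in its orthogonal complement. If $(f^{\rm out},f^{\rm in})$ is in the Hardy space, then $(\overline{zf^{\rm out}},-\overline{zf^{\rm in}})$ is in the complement, by Cauchy's theorem. So the defining relations include (3), and that line equals $\mathcal E_R$. ∎

## 5. Proof of Theorem B

### 5.1 Locality for fermions

Write $U=U^F$. These operators are even. We recall the proof of their standard covariance property.

**Lemma 3.** *For $\gamma\in G$ and $f\in L^2(S^1)$, we have $\psi(f)U(\gamma)=U(\gamma)\psi(W_\gamma f)$.*

*Proof.* By (S3) and continuity, it suffices to treat smooth $f$ and the flow $\gamma_\tau$ of a real field $h\partial_\theta$. By Fourier truncation, (2) holds for smooth functions as an identity of sesquilinear forms on $F$. It extends to the domain of the closure of $L(h)$, since $F$ is a core and smeared fermions are bounded.

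We have $\partial_\tau W_{\gamma_\tau}f=iD_hW_{\gamma_\tau}f$. So for $\xi,\eta\in F$, the function
$$\tau\mapsto\big\langle\psi(W_{\gamma_\tau}f)\,e^{-i\tau L(h)}\xi,\ e^{-i\tau L(h)}\eta\big\rangle$$
has derivative zero. ∎

**Lemma 4.** *For $V=F$, the operators (5) and the operators $U(\gamma)$, $\gamma\in G(I)$, belong to $\mathcal M(I)$.*

*Proof.* By (S5), it suffices to show that they supercommute with $\psi(g)$ for $g\in C_c^\infty(I')$. For $U(\gamma)$ this is Lemma 3.

For (5), let $J=\alpha(I')=\phi(\beta(I'))$. The function $v=W_\alpha^{-1}g$ on $S^1$ has compact support $K\subset J$. Extend it by zero to $\Sigma_1$. Then $W_\lambda v=0$. Also $W_{\phi\circ\beta}v=g$, because $\phi\circ\beta$ is injective and equals $\alpha$ on $I'$. If (6) holds for $f=v$, then Lemma 3 gives the required relation
$$\psi(g)\,U(\alpha)^*T_aU(\beta)=U(\alpha)^*\psi(v)\,T_aU(\beta)=(-1)^{|a|}\,U(\alpha)^*T_aU(\beta)\,\psi(g).$$
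By Theorem A, it remains to approximate $v$ uniformly on $\Sigma_1$ by functions holomorphic near $\Sigma_1$.

The arc $J$ is open in $\phi(S^1)$. So for a small disc $B$ about a point of $J$, the connected set $B\cap\mathbb D^\circ$ misses $\phi(S^1)$. It meets $\phi(\mathbb D^\circ)$, and hence lies inside it. Therefore $\Sigma_1\setminus S^1$ has positive distance from $K$.

For $q<1$ put
$$v_q(z)=\int_Kv(\zeta)\,\frac{(1-q^2)\,z\zeta}{(z-q\zeta)(\zeta-qz)}\,\frac{|d\zeta|}{2\pi}.$$
This function is holomorphic off $qK\cup q^{-1}K$, and hence near $\Sigma_1$ when $q$ is close to $1$. On $S^1$ it is the Poisson integral of $v$ at radius $q$. On $\Sigma_1\setminus S^1$ it is uniformly $O(1-q)$. So $v_q\to v$ uniformly on $\Sigma_1$ as $q\uparrow1$. ∎

### 5.2 Passing to a subalgebra

**Boundedness.** For $n\ge-1$, the operator $L_n^C$ of (S4) kills $\Omega$. It commutes with the modes of $V$, so it kills $V$. Thus $L_n^V=L_n$ on $V$ for $n\ge-1$. So $T^V$ is a restriction of $T$, and is bounded.

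**Factorization.** Let $C$ consist of the vectors $P\Omega$, where $P$ is a polynomial in the $L_n^C$. It is a unitary vacuum Virasoro module. Moving the nonnegative modes of $P$ to the right and the negative ones to the left shows that
$$\langle Pa,b\rangle=\langle P\Omega,\Omega\rangle\langle a,b\rangle\qquad(a,b\in V).$$
So $a\otimes P\Omega\mapsto Pa$ embeds $V\otimes C$ isometrically in $F$. On the image, the modes of $V$ act on the first factor, and $L_n=L_n^V\otimes1+1\otimes L_n^C$.

The image is graded, and is invariant under these operators and their adjoints. The projection onto $\mathcal K=\mathcal H_V\otimes\mathcal H_C$ therefore commutes with them. Hence it commutes with $T_a$ for $a\in V$ and, by (S2) and (S3), with every $U(\gamma)$. The restrictions are
$$T_a|_{\mathcal K}=T_a^V\otimes E^C,\qquad U(\gamma)|_{\mathcal K}=U^V(\gamma)\otimes U^C(\gamma)\ \text{ up to a phase}.\tag{7}$$
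Here $E^C=e^{-tL^C(\rho)}$ is bounded, being the restriction of $E$ to $\mathcal H_C$. It has dense range, since it is bijective on $C$.

**Locality.** Let $\mathcal S(I)$ consist of the nonzero operators (5) with $a$ of definite parity, together with the $U^V(\gamma)$ for $\gamma\in G(I)$. By (7) and Lemma 4, each $x\in\mathcal S(I)$ has a *companion*: an operator $\tilde x$ on $\mathcal H_C$, with dense range, such that $x\otimes\tilde x$ is the restriction to $\mathcal K$ of an element of $\mathcal M(I)$ that is reduced by $\mathcal K$.

We claim that $\tilde x\in\mathrm{Vir}(I)$, the Virasoro net of $C$. Let $\gamma\in G_c(I')$. By Lemma 4, $x\otimes\tilde x$ commutes with $U^V(\gamma)\otimes U^C(\gamma)$. Equal nonzero elementary tensors have proportional factors, so
$$U^C(\gamma)\,\tilde x\,U^C(\gamma)^*=\kappa(\gamma)\,\tilde x$$
for a scalar $\kappa(\gamma)$. The map $\kappa$ is a character of $G_c(I')$, so it is trivial by (S3). Thus $\tilde x$ commutes with $\mathrm{Vir}(I')$, and (S5) proves the claim.

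Now take $x\in\mathcal S(I)$ and $y\in\mathcal S(I')$. Locality of $\mathcal M$ gives
$$xy\otimes\tilde x\tilde y=(-1)^{|x||y|}\,yx\otimes\tilde y\tilde x .$$
By the claim, $\tilde x\tilde y=\tilde y\tilde x$. This product is nonzero because $\tilde x\ne0$ and $\tilde y$ has dense range. Hence $x$ and $y$ supercommute. The same argument applies with $x^*$ and $\tilde x^*$ in place of $x$ and $\tilde x$. This proves both parts of axiom 2.

### 5.3 The remaining axioms

The algebras $\mathcal A_V(I)$ are graded and increase with $I$ by definition. Conjugation by $U^V(\gamma)$ replaces $(\alpha,\beta)$ in (5) by $(\alpha\gamma^{-1},\beta\gamma^{-1})$, which proves axiom 1. The required properties of $U^V$ are given by (S2). The vacuum is Möbius invariant, and it is the only such vector up to a scalar because $\ker L_0=\mathbb C\Omega$.

For cyclicity, fix a datum in $\mathcal X$. Choose $I$ so that $\phi(\overline{I'})$ lies in an open arc contained in $\phi(S^1)\cap S^1$. Then $\phi|_{I'}$ extends to some $\alpha\in G$, and we may take $\beta=\mathrm{id}$ in (5). Since $E\Omega=\Omega$ and $s^{L_0}V=V$, the space $\mathcal A_V(I)\Omega$ contains $U^V(\alpha)^*Y(a,w)\Omega$ for every $a\in V$. It suffices to show that the vectors $Y(a,w)\Omega$ are dense in $\mathcal H_V$.

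Suppose $\xi\in\mathcal H_V$ is orthogonal to all of them, and let $a\in V$ have definite weight. The orthogonal series $Y(a,z)\Omega=e^{zL_{-1}}a$ converges at some $z$ with $|z|>|w|$, by Theorem A with $w$ moved slightly. So $\langle e^{zL_{-1}}a,\xi\rangle$ is holomorphic on a disc containing $0$ and $w$. Its derivatives at $w$ are $\langle Y(L_{-1}^ka,w)\Omega,\xi\rangle=0$. It therefore vanishes at $0$, which says $\langle a,\xi\rangle=0$. Thus $\xi=0$, and $\mathcal A_V$ is a Fermi conformal net.

Finally, suppose $\mathcal A\subset\mathcal B$ are Fermi conformal nets on the same graded Hilbert space. Then $\mathcal B(I)$ supercommutes with $\mathcal A(I')$, so $\mathcal A=\mathcal B$ by (S5). Comparing $\mathcal X$ with the set of all allowed data shows that $\mathcal A_V$ is independent of $\mathcal X$. Lemma 4 gives $\mathcal A_F\subset\mathcal M$, so $\mathcal A_F=\mathcal M$. ∎
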